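\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,parskip,geometry,amsmath,amssymb,mathtools}
\newcommand{\Tr}{{\textnormal{\textsf{T}}}}
\newcommand{\Ex}{\textnormal{\textsf{E}}}
\newcommand{\Pb}{\textnormal{\textsf{P}}}
\newcommand{\var}{\textnormal{\textsf{var}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Endogeneity Corrections without Instruments or Known Distributions: Identification and Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Copula-based endogeneity corrections usually assume that the structural error, or its endogenous component, is normal. We determine what is identified in a binary outcome model when both marginal error distributions and the link function are unknown. A change of coordinates makes the problem linear in the coefficient of interest and gives the sharp identified set for every class of smooth copulas. For five classes, four of them infinite-dimensional, we obtain necessary and sufficient conditions for point identification. A Gaussian copula fails to identify the coefficient only if the errors are jointly normal. An elliptical copula with unknown generator fails only if they are jointly elliptical. Radial symmetry of the copula alone suffices as soon as one error is skewed. For three of the classes, including the radially symmetric one, we construct a $\sqrt n$-consistent, asymptotically normal estimator and confidence sets that remain valid when identification is weak or absent.

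\medskip\noindent{\bf Keywords:} Control function, copula, instrument-free identification, weak identification
\end{abstract}

\section{Introduction}

Many empirical studies face an endogenous regressor for which no credible instrument exists. Identification has then been sought in higher moments (Lewbel, 1997), in independent non-normal factors (Lewbel, Schennach and Zhang, 2024), or in a nonlinear first stage (Dong, 2010; Escanciano, Jacho-Ch\'avez and Lewbel, 2016). A particularly widespread device is the copula correction of Park and Gupta (2012); see Qian, Koschmann and Xie (2024) for a guide.

Park and Gupta assume a normal structural error that is tied to the regressor by a Gaussian copula. Yang, Qian and Xie (2022) and Hu, Qian and Xie (2025) allow increasingly general dependence on exogenous regressors. Breitung, Mayer and Wied (2024) require only an additive component of the error to be normal. Mayer and Wied (2024), on whose paper we build, carry this idea to binary outcomes with a known link function. In all these methods the control function is a normal score, and with a linear first stage a non-normal regressor is what identifies the model. Simulations show that the results can be sensitive to the distribution of the error (Becker, Proksch and Ringle, 2022; Eckert and Hohberger, 2023). Tran and Tsionas (2022) estimate linear models with a parametric copula and nonparametric marginals, and Mayer and Wied raise the case of an unknown confounder distribution or an unknown link. An unrestricted additive control function, on the other hand, destroys identification (see Tian and Zhi, 2026). We know of no characterisation of what lies between these extremes.

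This paper provides one. We encode a copula by a function on the unit square, its \emph{drift}. The data reveal the drift plus the coefficient of interest times a second observable function. Identification under any restriction on the copula thus becomes the question of where a known line meets a set of functions (Theorem \ref{thm:lin}).

We answer that question completely for five classes of copulas, leaving both marginals unspecified (Theorem \ref{thm:class}). Three conclusions stand out. First, the error need not be normal. Under a Gaussian copula, a non-normal error identifies the model even when the regressor is normal. Second, the copula need not be parametric. Radial symmetry suffices unless both marginals are symmetric, and ellipticity suffices unless the joint law is itself elliptical. Third, among errors that are monotone transformations of ``control function plus noise'', with all ingredients unknown, the customary additive specification is the only one that is not identified.

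The linear structure also leads to a closed-form estimator. For the Gaussian, normal-score and radially symmetric classes, the coefficient is estimable at rate $\sqrt n$ whenever it is identified (Proposition \ref{prop:cons} and Theorem \ref{thm:normal}). It further leads to confidence sets that need no identification condition.

Several ingredients have precedents. Ratios of derivatives of conditional distribution functions are used by Horowitz (1996) and Chesher (2003). The drift is a copula-invariant relative of the velocity field that Xi, Dance, Orbanz and Bloem-Reddy (2025) use to learn causal directions without confounding. Our transformation class has the post-nonlinear form of Zhang and Hyv\"arinen (2009). Chen and Zhou (2010) use joint symmetry of the errors in selection models, whereas we impose symmetry on the copula only and draw identification from asymmetric marginals. Chernozhukov, Fern\'andez-Val, Han and W\"uthrich (2024) combine a copula restriction with an instrument. Our treatment of kernel plug-ins follows Newey (1994).

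Section \ref{sec:model} contains the model, the identification results and the estimator. Section \ref{sec:asymp} develops the asymptotic theory and inference, and treats continuous outcomes. Section \ref{sec:sum} concludes. All proofs are in the Appendix.

\section{Model, Identification, and Estimator}\label{sec:model}

Consider the triangular model
\begin{equation}\label{eq:model}
Y=1\{\alpha^\Tr Z+\beta D\ge U\},\qquad D=\delta^\Tr Z+V,
\end{equation}
where $Z$ is a $k\times1$ vector of exogenous regressors and $D$ is a scalar. Intercepts are absorbed in $U$ and $V$. Up to the sign of $U$, this is the model of Mayer and Wied (2024) with a linear first stage. It is the case in which neither an exclusion restriction nor first-stage nonlinearity can help.

Let $G$ be the cumulative distribution function (cdf) of $V$, and put
\[
Q\coloneqq G^{-1},\qquad S\coloneqq G(V),\qquad K(u,s)\coloneqq\Pb(U\le u\mid S=s).
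\]
``Smooth'' means infinitely differentiable, and variable subscripts denote partial derivatives. We call $(U,V)$ \emph{regular} if $V$ takes values in an open interval $\mathcal V$ on which it has a smooth positive density $g$, and $K$ is smooth on $\R\times(0,1)$ with $K_u>0$.

\begin{assumption}\label{ass:reg}
($i$) $(U,V)$ is regular and independent of $Z$. ($ii$) $\var[Z]$ is finite and nonsingular. ($iii$) The first entry of $\gamma\coloneqq\alpha+\beta\delta$ equals one.
\end{assumption}

\begin{assumption}\label{ass:supp}
Given the other entries of $Z$, the first entry has a positive density on $\R$.
\end{assumption}

Part ($iii$) is the scale normalisation. Assumption \ref{ass:supp} makes the whole copula visible, which is what allows conditions that are both necessary and sufficient. It is relaxed in Section \ref{sec:asymp}.

For $(\tau,s)\in(0,1)^2$, let $u$ solve $K(u,s)=\tau$ and define
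\[
A(\tau,s)\coloneqq K_s(u,s),\qquad f(\tau,s)\coloneqq K_u(u,s).
\]
We call $A$ the \emph{drift}. It measures how the probability that $U$ stays below a fixed threshold changes with the rank of $V$. It vanishes identically exactly when $D$ is exogenous.

On the observable side, set $W\coloneqq\gamma^\Tr Z$ and
\begin{equation}\label{eq:p}
p(w,v)\coloneqq K(w+\beta v,G(v)),
\end{equation}
so that $\Pb(Y=1\mid Z,V)=p(W,V)$. The map $(w,v)\mapsto(\tau,s)=(p(w,v),G(v))$ is a diffeomorphism of $\R\times\mathcal V$ onto $(0,1)^2$. In these coordinates define
\[
N(\tau,s)\coloneqq\frac{p_v(w,v)}{g(v)},\qquad B(\tau,s)\coloneqq\frac{p_w(w,v)}{g(v)}=Q'(s)f(\tau,s).
\]
Let $\cC$ be a class of copulas of regular pairs. The \emph{identified set} consists of the coefficients on $D$ in all structures that satisfy Assumptions \ref{ass:reg} and \ref{ass:supp}, have a copula in $\cC$, and generate the law of $(Y,Z,D)$.

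\begin{theorem}\label{thm:lin}
($i$) Two regular pairs have the same copula if and only if they have the same drift.

($ii$) Under Assumptions \ref{ass:reg} and \ref{ass:supp}, $\gamma$, $\delta$, $G$, $N$ and $B$ are identified, and
\begin{equation}\label{eq:key}
N=A+\beta B.
\end{equation}
($iii$) Under the same assumptions, the identified set for any class $\cC$ is
\[
\{b\in\R:\ N-bB\text{ is the drift of a copula in }\cC\}.
\]
\end{theorem}

If $\beta$ is identified, so are $\alpha=\gamma-\beta\delta$ and the average structural function $\int p(\alpha^\Tr z+\beta d-\beta v,v)\,{\sf d}G(v)$.

We study five classes. Let $\Phi$ and $\phi$ be the standard normal cdf and density, $\eta(s)\coloneqq\Phi^{-1}(s)$, and $\rho\in\R$. Throughout, $q$ is an \emph{unknown} increasing bijection of $\R$, and $E$ is independent of $S$ with an \emph{unknown} smooth positive density on $\R$.
\begin{itemize}
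\item[$\cC_G$] (Gaussian): $U=q(\rho\eta(S)+E)$ with $E$ standard normal.
\item[$\cC_N$] (normal score): $U=q(\rho\eta(S)+E)$.
\item[$\cC_T$] (transformation): $U=q(m(S)+E)$ for an unknown smooth function $m$.
\item[$\cC_E$] (elliptical): $U=q(\rho E_1+E_2)$ and $V$ is an increasing function of $E_1$. Here $(E_1,E_2)$ has density $\omega(x^2+y^2)$ for an unknown smooth, positive, strictly decreasing $\omega$ on $[0,\infty)$, and $E_1$ has a smooth density.
\item[$\cC_S$] (radially symmetric): $(1-F(U),1-S)$ has the same law as $(F(U),S)$, where $F$ is the cdf of $U$.
\end{itemize}
We have $\cC_G\subset\cC_N\subset\cC_T$ and $\cC_G\subset\cC_E\subset\cC_S$. The class $\cC_S$ contains the Student, Frank and Plackett copulas, and restricts the dependence in no way beyond symmetry.

\begin{theorem}\label{thm:class}
Let Assumptions \ref{ass:reg} and \ref{ass:supp} hold, and let the true copula belong to one of the five classes. The identified set for that class is $\R$ in the case listed below, and is $\{\beta\}$ in every other case.
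\begin{itemize}
\item[$\cC_G$:] $U$ and $V$ are both normal.
\item[$\cC_N$:] $V$ is normal and $U-rV$ is independent of $V$ for some $r\in\R$.
\item[$\cC_T$:] $U-\bar m(V)$ is independent of $V$ for some function $\bar m$.
\item[$\cC_E$:] $(U,V)$ is itself elliptical, that is, an affine image of such a vector $(E_1,E_2)$.
\item[$\cC_S$:] $U$ and $V$ are both symmetrically distributed.
\end{itemize}
\end{theorem}

Thus a restriction on the copula fails only when the joint law, marginals included, has the structure in question. The specification of Mayer and Wied (2024) is the part of $\cC_N$ with affine $q$ and known law of $E$. There the theorem returns their condition that $V$ be non-normal. It also shows that their model remains identified if the confounder distribution and the link are both unknown but symmetric, provided $V$ is skewed. And it gives identification with a normal $V$, for instance when a logistic $U$ is tied to $V$ by a Gaussian copula.

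The drifts of $\cC_G$, $\cC_N$ and $\cC_S$ lie in the \emph{linear} spaces of smooth functions
\begin{gather*}
\cA_G\coloneqq\{c\,\phi(\Phi^{-1}(\tau))\eta'(s):c\in\R\},\qquad
\cA_N\coloneqq\{c(\tau)\eta'(s):c\text{ smooth}\},\\
\cA_S\coloneqq\{a:\ a(\tau,s)=a(1-\tau,1-s)\}.
\end{gather*}
The proof shows that in these three classes $\beta$ is identified if and only if $B$ lies outside the corresponding space. Under radial symmetry, for example, Eq.~\eqref{eq:key} gives the Wald-type formula
\[
\beta=\frac{N(\tau,s)-N(1-\tau,1-s)}{B(\tau,s)-B(1-\tau,1-s)}
\]
wherever the denominator is nonzero. Confounding is the same at mirror-image points and cancels in the difference.

Asymmetric families, such as the Clayton or Gumbel copulas, are addressed by the next result.

\begin{proposition}\label{prop:param}
Fix copulas $C$ and $\tilde C$. Consider regular pairs $(U,V)$ with copula $C$ such that $(U+cV,V)$ has copula $\tilde C$ for some $c\ne0$. If $C=\tilde C$, there is none. Otherwise the two marginals of such a pair are unique up to location and scale.
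\end{proposition}

Hence, for any family with $d$ parameters and any true copula in it, identification can fail only on a set of marginals described by at most $d$ shape parameters.

To obtain an estimator, suppose that $A$ lies in a known linear space $\cA$. Fix a nondegenerate compact rectangle $\Omega\subset(0,1)^2$, the \emph{window}. A smooth function $\chi$ on $\R^2$ with support in $\Omega$ is \emph{admissible} if $\langle\chi,a\rangle\coloneqq\iint\chi a\,{\sf d}\tau\,{\sf d}s=0$ for all $a\in\cA$. For $\cA_S$ we take $\Omega$ symmetric about $(\frac12,\frac12)$, and admissibility means $\chi(1-\tau,1-s)=-\chi(\tau,s)$. Such functions play the role of instruments, because $\langle\chi,N\rangle=\beta\langle\chi,B\rangle$. Since ${\sf d}\tau\,{\sf d}s=p_wg\,{\sf d}w\,{\sf d}v$,
\begin{equation}\label{eq:mom}
\langle\chi,N\rangle=\iint\chi(p,G)\,p_wp_v\,{\sf d}w\,{\sf d}v,\qquad
\langle\chi,B\rangle=\iint\chi(p,G)\,p_w^2\,{\sf d}w\,{\sf d}v .
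\end{equation}

Let $\delta_n$ be the OLS slope of $D$ on $Z$ and a constant, let $\gamma_n$ be a single-index estimator of $\gamma$, and put $X\coloneqq(W,V)$ and
\[
X_{i,n}\coloneqq(\gamma_n^\Tr Z_i,V_{i,n}),\qquad V_{i,n}\coloneqq D_i-\delta_n^\Tr Z_i .
\]
Let $G_n$ be the empirical cdf of the $V_{i,n}$, and let $p_n$ be the Nadaraya--Watson regression of $Y_i$ on $X_{i,n}$. We use bandwidth $h_n=n^{-1/9}$ and a smooth, compactly supported kernel $\mathcal K$ that integrates to one and has vanishing moments of orders one to four. Define $N_n(\chi)$ and $B_n(\chi)$ by inserting $(p_n,G_n)$ in Eq.~\eqref{eq:mom} and integrating over a fixed rectangle $\cR$.

Finally, let $\|\chi\|$ be the $C^6$ norm, and take a finite or infinite sequence of admissible functions with $\sum_j\|\chi_j\|^2<\infty$. The estimator is
\[
\beta_n\coloneqq\frac{\sum_jB_n(\chi_j)N_n(\chi_j)}{\sum_jB_n(\chi_j)^2},\qquad \alpha_n\coloneqq\gamma_n-\beta_n\delta_n .
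\]

\section{Asymptotic Theory and Inference}\label{sec:asymp}

\subsection{Consistency}

The following conditions take the place of Assumption \ref{ass:supp}.

\begin{assumption}\label{ass:est}
($i$) The sample is {\sf IID}, $\Ex[V^2]<\infty$, and $\Ex[\exp(\epsilon|Z|)]<\infty$ for some $\epsilon>0$.

($ii$) $\cR\subset\R\times\mathcal V$ is compact, and its interior contains all $(w,v)$ with $(p(w,v),G(v))\in\Omega$. On a neighbourhood of $\cR$, $X$ has a smooth positive density $f_X$.

($iii$) $\gamma_n-\gamma=n^{-1}\sum_i\psi_{\gamma,i}+o_p(n^{-1/2})$, where $\psi_\gamma$ is a square integrable function of one observation with $\Ex[\psi_\gamma\mid Y,W,V]=0$.

($iv$) $A\in\cA$.
\end{assumption}

Part ($ii$) asks only that the window be visible in the data, so $Z$ may be bounded. Part ($iii$) is void if $k=1$. Otherwise it holds for any asymptotically linear estimator whose influence function has the form $a(Y,W)(Z-\Ex[Z\mid W])$ with a matrix $a$. An example is maximum rank correlation under the conditions of Sherman (1993).

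The strength of identification is measured by $\Delta\coloneqq\sum_j\langle\chi_j,B\rangle^2$.

\begin{proposition}\label{prop:cons}
($i$) Under Assumptions \ref{ass:reg} and \ref{ass:est}, $(\alpha_n,\beta_n)$ is consistent if $\Delta>0$.

($ii$) For each of $\cC_G$, $\cC_N$ and $\cC_S$ there is a sequence $(\chi_j)$, depending only on the class and on $\Omega$, with the following property. For any regular pair in the class, outside the exceptional case of Theorem \ref{thm:class}, $\Delta>0$ for all sufficiently large windows. If $K$ and $Q$ are real analytic, $\Delta>0$ for every window.
\end{proposition}

In the analytic case an arbitrarily small window therefore suffices. For $\cC_G$ and $\cC_N$ it may lie where $\tau$ is small, as is necessary for rare events such as insolvencies.

\subsection{Limiting distribution}

For $b\in\R$, and with $\chi$ and its derivatives evaluated at $(p,G)$, define
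\begin{gather*}
\kappa\coloneqq-\frac1{p_w}(\partial_v-b\,\partial_w)\big[\chi\,p_w^2\big],\qquad \lambda\coloneqq\kappa/f_X,\\
\nu(v)\coloneqq\int\chi_s\,p_w(p_v-bp_w)\,{\sf d}w,\qquad\Gamma(v)\coloneqq\int_v^\infty\nu(t)\,{\sf d}t .
\end{gather*}
The functions $\kappa$, $\lambda$ and $\nu$ have compact support and are extended by zero. With $\psi_\delta\coloneqq\var[Z]^{-1}(Z-\Ex[Z])(V-\Ex[V])$, set
\begin{equation}\label{eq:infl}
\begin{split}
\psi(\chi,b)\coloneqq{}&\lambda(X)(Y-p(X))+\Gamma(V)-\Ex[\Gamma(V)]\\
&-\Ex[(\lambda p_w)(X)Z]^\Tr\psi_\gamma+\Ex[\{(\lambda p_v)(X)+\nu(V)\}Z]^\Tr\psi_\delta .
\end{split}
\end{equation}
The terms reflect the estimation of $p$, $G$, $\gamma$ and $\delta$, in this order.

\begin{theorem}\label{thm:normal}
Let Assumptions \ref{ass:reg} and \ref{ass:est} hold with $\Delta>0$, and put $\chi_*\coloneqq\sum_j\langle\chi_j,B\rangle\chi_j$. Then
\[
\sqrt n(\beta_n-\beta)=\frac1{\Delta\sqrt n}\sum_{i=1}^n\psi_i(\chi_*,\beta)+o_p(1)\rightarrow_d\mathcal N(0,\sigma^2),
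\]
where $\sigma^2\coloneqq\var[\psi(\chi_*,\beta)]/\Delta^2\in(0,\infty)$.
\end{theorem}

In the radially symmetric class, the parametric rate is thus attained although the copula, both marginals and the link are all nonparametric.

\subsection{Inference}

Near the exceptional cases $\Delta$ is small and the normal approximation is unreliable. Because the moments are linear in $\beta$, we can instead invert a test in the manner of Anderson and Rubin (1949). Sample splitting as in Ibragimov and M\"uller (2010) avoids estimating Eq.~\eqref{eq:infl}.

Fix linearly independent admissible functions $\chi_1,\dots,\chi_J$ and an integer $L>J$. Split the sample into $L$ groups of size $\lfloor n/L\rfloor$, and compute the vector $(N_n(\chi_j)-bB_n(\chi_j))_{j\le J}$ from each group separately. Let $\bar T(b)$ and $\Sigma_n(b)$ be the mean and the unbiased sample covariance matrix of these $L$ vectors. Define
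\[
{\sf CS}_n\coloneqq\Big\{b:\ \frac{L(L-J)}{J(L-1)}\,\bar T(b)^\Tr\Sigma_n(b)^{-1}\bar T(b)\le c_{1-a}\Big\},
\]
where $c_{1-a}$ is the $(1-a)$-quantile of the $F_{J,L-J}$ distribution.

\begin{proposition}\label{prop:inf}
Under Assumptions \ref{ass:reg} and \ref{ass:est}, $\Pb(\beta\in{\sf CS}_n)\to1-a$, whether or not $\beta$ is identified. If $\Delta>0$, then $\Pb(b\in{\sf CS}_n)\to0$ for each $b\ne\beta$.

The first convergence is uniform over any family of structures with common $\Omega$, $\cR$ and $\epsilon$ for which the remainder in Assumption \ref{ass:est}($iii$) is uniformly $o_p(n^{-1/2})$ and the following quantities are bounded:
\begin{itemize}
\item $|\beta|$, $|\var[Z]^{-1}|$, $\Ex[\exp(\epsilon|Z|)]$, $\Ex[|V|^3]$ and $\Ex[|\psi_\gamma|^3]$;
\item the $C^7$ norms of $p$, $G$ and $f_X$, and the reciprocals of $f_X$, $p_w$ and $p(1-p)$, on a fixed neighbourhood of $\cR$.
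\end{itemize}
\end{proposition}

No lower bound on $\Delta$ is required. Rejecting when ${\sf CS}_n$ is empty also gives a test of the copula restriction with asymptotic level at most $a$.

\subsection{Relaxing the model}

{\it First stage.} Let $D=\delta_1Z_1+\pi(Z_2,\dots,Z_k)+V$ with $\pi$ unknown, and normalise $\alpha_1+\beta\delta_1=1$. Conditioning on $(Z_2,\dots,Z_k)$ gives Eq.~\eqref{eq:model} with $k=1$ and shifted errors. So $\beta$ is still identified outside the exceptional cases of Theorem \ref{thm:class}.

{\it Continuous outcomes.} Suppose that $Y^*=\alpha^\Tr Z+\beta D-U$ is observed. Draw an independent standard normal $Z_0$. Then $1\{Z_0+Y^*\ge0\}$ follows Eq.~\eqref{eq:model} with regressors $(Z_0,Z)$ and satisfies Assumption \ref{ass:supp}. The observationally equivalent structures constructed in the proof of Theorem \ref{thm:lin} leave $Y^*$ unchanged. Hence the results above apply to the linear model as well, with no support condition on $Z$. With a continuous outcome, linearity in $D$ can also be dropped.

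\begin{proposition}\label{prop:np}
Let $Y^*=\mu(D)+U$ be observed together with $D$, where $\mu$ is smooth and unknown and $(U,D)$ is regular. Let $S$ be the rank $G(D)$. Then $\mu$ is identified up to an additive constant
\begin{itemize}
\item in $\cC_G$ if and only if $U$ is not normal;
\item in $\cC_N$ if and only if $U-r\eta(S)$ is not independent of $S$ for any $r\in\R$;
\item in $\cC_T$ if and only if $U-\bar m(S)$ is not independent of $S$ for any function $\bar m$;
\item in $\cC_S$ if and only if $U$ is not symmetrically distributed.
\end{itemize}
\end{proposition}

Under a radially symmetric copula, a skewed error therefore identifies the whole dose--response function. The proposition can be applied conditionally on covariates, with an arbitrary first stage.

\section{Summary and Outlook}\label{sec:sum}

Copula corrections do not need a normal error, a known link or a parametric copula. They need a restriction on the drift that separates it from the observable function $B$. We have determined exactly when this happens in five classes, and have given $\sqrt n$-consistent estimation and identification-robust inference in three of them. The estimator for $\cC_S$ also covers $\cC_E$ when one error is skewed.

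The results rest on the additive separability of $U$, on smoothness, and on a continuous regressor $D$. We have not treated estimation in the remaining parts of $\cC_E$ and $\cC_T$, semiparametric efficiency, or finite-sample performance. Theorem \ref{thm:lin} applies to Archimedean copulas with unknown generator, but an explicit list of exceptions for that class is open.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Proofs}

\noindent{\bf Proof of Theorem \ref{thm:lin}.}
($i$) The marginal cdf of $U$ is continuous and strictly increasing. So two regular pairs have the same copula if and only if $\tilde K(T(u),s)=K(u,s)$ for some increasing bijection $T$ of $\R$. Differentiating in $s$ then gives $\tilde A=A$. Conversely, suppose $\tilde A=A$ and define $T$ by $\tilde K(T(u),\frac12)=K(u,\frac12)$. For fixed $u$, both $K(u,\cdot)$ and $\tilde K(T(u),\cdot)$ solve ${\sf d}\tau/{\sf d}s=A(\tau,s)$, and they agree at $s=\frac12$. As $A$ is smooth, they coincide.

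($ii$) The median of $D$ given $Z$ is $\delta^\Tr Z$ plus a constant. This identifies $\delta$, and hence $G$. Next, $\Pb(Y=1\mid Z)$ is a continuous, strictly increasing function of $\gamma^\Tr Z$ with range $(0,1)$. The value of $z_1$ at which it equals $\frac12$ is a constant minus $\sum_{j\ge2}\gamma_jz_j$, which identifies $\gamma$. As $(W,V)$ has a positive density on $\R\times\mathcal V$ and $p$ is continuous, $p$ is identified. Eq.~\eqref{eq:p} gives $p_w=K_u$ and $p_v=\beta K_u+gK_s$, which is Eq.~\eqref{eq:key}.

($iii$) For a smooth function $h$ on $(0,1)$, the pair $(U+h(S),V)$ is regular with conditional cdf $K(u-h(s),s)$. It has the same $f$ as $(U,V)$, and
\begin{equation}\label{eq:shear}
\text{its drift is }\ A-h'(s)f(\tau,s).
\end{equation}
By ($ii$), an observationally equivalent structure with coefficient $b$ has drift $N-bB$. Conversely, the structure with coefficients $(\gamma-b\delta,b)$ and error $U+(b-\beta)V$ produces the same $Y$. By Eq.~\eqref{eq:shear} with $h=(b-\beta)Q$, its drift is $N-bB$. The claim follows from ($i$). \hfill$\square$

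\medskip
Write $M\coloneqq q^{-1}$. In $\cC_T$ and its subclasses, $K(u,s)=F_E(M(u)-m(s))$, where $F_E$ is the cdf of $E$. Regularity thus makes $M$ smooth with $M'>0$, and the same argument applies in $\cC_E$. In $\cC_T$, with $e=F_E^{-1}(\tau)$,
\begin{equation}\label{eq:T}
A=-m'(s)F_E'(e),\qquad f=\frac{F_E'(e)}{q'(m(s)+e)} .
\end{equation}
In $\cC_S$, the decreasing involution $\iota\coloneqq F^{-1}(1-F)$ satisfies $K(u,s)+K(\iota(u),1-s)=1$. It is smooth by the implicit function theorem. Differentiating in $s$ and in $u$ gives, for $\tau=K(u,s)$,
\begin{equation}\label{eq:S}
A(\tau,s)=A(1-\tau,1-s),\qquad f(\tau,s)=-\iota'(u)f(1-\tau,1-s).
\end{equation}
Hence the drifts of $\cC_G$, $\cC_N$ and $\cC_S$ lie in $\cA_G$, $\cA_N$ and $\cA_S$.

\begin{lemma}\label{lem:rigid}
Let $(U,V)$ be regular, and let $h$ be smooth and nonconstant.
\begin{itemize}
\item[(G)] If the copula is in $\cC_G$ and $h'f\in\cA_G$, then $U$ is normal and $h$ is affine in $\eta$.
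\item[(N)] If the copula is in $\cC_N$ and $h'f\in\cA_N$, then $U-r\eta(S)$ is independent of $S$ for some $r$, and $h$ is affine in $\eta$.
\item[(T)] If the copulas of $(U,V)$ and $(U+h(S),V)$ are in $\cC_T$, then $U-\bar m(S)$ is independent of $S$ for some $\bar m$.
\item[(S)] If the copula is in $\cC_S$ and $h'f\in\cA_S$, then $U$ is symmetric and $h(s)+h(1-s)$ is constant.
\end{itemize}
Conversely, if the copula of $(U,V)$ is in one of these classes and the corresponding conclusion holds, then the copula of $(U+h(S),V)$ is in that class.
\end{lemma}

\noindent{\bf Proof.} (G) and (N). Write $h'(s)=j(\eta(s))\eta'(s)$. By Eq.~\eqref{eq:T}, the hypothesis says that
\[
j(t)=c(e)\,q'(\rho t+e)\qquad\text{for all }t,e\in\R
\]
for some smooth $c$, which is constant in case (G). As $j\not\equiv0$, neither $c$ nor $j$ has a zero. In case (G), varying $e$ shows that $q'$ is constant, and hence so is $j$. In case (N) with $\rho=0$, $j$ is constant and $U$ is independent of $S$. If $\rho\ne0$, take logarithms of absolute values and differentiate in $t$ and $e$. This gives $(\log q')''=0$. Since $q$ maps onto $\R$, $q'$ must be constant, and then $j$ is constant too.

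(T). Mark the representation of $U+h(S)$ with tildes, and put $\xi\coloneqq1/M'$ and $\tilde\xi\coloneqq1/\tilde M'$. Dividing Eq.~\eqref{eq:shear} by $f$ gives
\begin{equation}\label{eq:T2}
\tilde m'(s)\,\tilde\xi(u+h(s))=m'(s)\,\xi(u)+h'(s)\qquad\text{for all }u,s.
\end{equation}
The claim holds if $\xi$ or $m$ is constant, so suppose that neither is. Then $\tilde\xi$ is nonconstant. Take an interval on which $h'\ne0$. There $\tilde m'\ne0$, since otherwise Eq.~\eqref{eq:T2} would force first $m'(s)=0$ and then $h'(s)=0$. Differentiating in $u$ gives $\tilde\xi'(u+h(s))=r(s)\xi'(u)$ on this interval, where $r=m'/\tilde m'$ is nonzero. Differentiating in $s$ then shows that $\tilde\xi''=c\,\tilde\xi'$ for a constant $c$. Thus $\tilde\xi(u)$ equals $c_0+c_1u$ or $c_0+c_1e^{cu}$, with $c_1\ne0$ and, in the second case, $c\neq0$. The first function is not positive. If the second is positive, then $\tilde M=\int1/\tilde\xi$ is bounded on one side. Both are impossible.

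(S). By Eq.~\eqref{eq:S}, the hypothesis says that $-\iota'(u)h'(s)=h'(1-s)$ for all $u$ and $s$. Choosing $s$ with $h'(s)\ne0$ shows that $\iota'$ is constant. A decreasing affine involution has slope $-1$. So $U$ is symmetric and $h'(s)=h'(1-s)$.

For the converse in cases (G), (N) and (T), $U$ is a function of $S$ plus independent noise, and adding $h(S)$ preserves the required form. In case (S), centre $U$ and $h$. Then $(-U,1-S)$ has the law of $(U,S)$, and $h(1-s)=-h(s)$. Hence $(-U-h(S),1-S)$ has the law of $(U+h(S),S)$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:class}.}
By the proof of Theorem \ref{thm:lin}, $\beta+c$ is in the identified set if and only if the copula of $(U+cV,V)$ is in the class. For $\cC_G$, $\cC_N$, $\cC_T$ and $\cC_S$, apply Eq.~\eqref{eq:shear} and Lemma \ref{lem:rigid} with $h=cQ$, $c\ne0$. Here $Q$ is affine in $\eta$ exactly when $V$ is normal, and $Q(s)+Q(1-s)$ is constant exactly when $V$ is symmetric. The lemma also shows that, in the three linear cases, $B\in\cA$ holds exactly in the exceptional case.

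It remains to treat $\cC_E$. If $(U,V)$ is an affine image of $(E_1,E_2)$, so is $(U+cV,V)$. An orthogonal transformation of $(E_1,E_2)$ then shows that its copula is in $\cC_E$. Conversely, suppose that $(U,V)$ and $(\tilde U,V)$ both have copulas in $\cC_E$, where $\tilde U=U+cV$ and $c\ne0$. Tildes mark the second representation. We must show that $(U,V)$ is an affine image of $(E_1,E_2)$ or of $(\tilde E_1,\tilde E_2)$.

{\it Step 1: a functional equation.} As $\cC_E\subset\cC_S$, both $U$ and $V$ are symmetric. Centre them at zero. Then $\tilde U$ is symmetric about zero as well, so $M$ and $\tilde M$ are odd. We may write
\[
E_1=x(V),\quad E_2=M(U)-\rho x(V),\quad \tilde E_1=\tilde x(V),\quad \tilde E_2=\tilde M(\tilde U)-\tilde\rho\tilde x(V),
\]
where $x$ and $\tilde x$ are odd increasing diffeomorphisms of $\mathcal V$ onto $\R$. Given $V=v$, the variable $\tilde E_2$ is an increasing function of $E_2$, and both have symmetric positive densities. This function is therefore odd:
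\begin{equation}\label{eq:star}
\tilde M\big(q(\rho x(v)+y)+cv\big)+\tilde M\big(q(\rho x(v)-y)+cv\big)=2\tilde\rho\,\tilde x(v)
\end{equation}
for all $v\in\mathcal V$ and $y\in\R$.

{\it Step 2: the easy cases.} Let $\rho=0$. Since $q$ is odd, Eq.~\eqref{eq:star} shows that $\tilde M'$ is symmetric about every point of the interval $c\mathcal V$. Hence $\tilde M'$ is constant. Setting $y=0$ gives $\tilde\rho\tilde x(v)=\tilde M(cv)$, so $\tilde x$ is linear, and we are done. The case $\tilde\rho=0$ follows by exchanging roles.

Now let $\rho\tilde\rho\ne0$ and let $M$ be linear. Then $\tilde M'$ is symmetric about every point $q(\rho x(v))+cv=\tilde M^{-1}(\tilde\rho\tilde x(v))$. So $\tilde M$ is linear and $\tilde E_2=rE_2$ for some $r>0$. The two coordinates of a spherical vector have the same law, so $\tilde E_1$ is distributed as $rE_1$. Being an increasing function of $E_1$, it equals $rE_1$. Thus $U$ and $\tilde U$, and hence $V$, are linear in $(E_1,E_2)$.

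It remains to rule out that $\rho\tilde\rho\ne0$ and the positive even function $\xi\coloneqq1/M'$ is nonconstant. Assume this case from now on.

{\it Step 3: $\xi$ is periodic.} Use $\theta=\rho x(v)\in\R$ as the variable, and write $cv=a(\theta)$ and $\tilde\rho\tilde x(v)=\tilde\theta(\theta)$. Both functions are smooth and odd with nowhere vanishing derivative, and $\tilde\theta$ maps onto $\R$. With $\Psi(\theta,y)\coloneqq\tilde M(q(y+\theta)+a(\theta))$, Eq.~\eqref{eq:star} reads
\[
\Psi(\theta,y)-\Psi(-\theta,y)=2\tilde\theta(\theta).
\]
So the first and third $\theta$-derivatives of $\Psi$ at $\theta=0$ do not depend on $y$. Put $t=q(y)$, $a_1=a'(0)\ne0$, $a_3=a'''(0)$ and $k_1=\tilde\theta'(0)\ne0$. The first three derivatives of $q(y+\theta)+a(\theta)$ at $\theta=0$ are
\[
\xi+a_1,\qquad \xi\xi',\qquad \xi\xi'^2+\xi^2\xi''+a_3,
\]
evaluated at $t$. The first-order condition is
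\begin{equation}\label{eq:first}
\tilde M'(t)=\frac{k_1}{\xi(t)+a_1}.
\end{equation}
Insert this into the third-order condition and multiply by $(\xi+a_1)/k_1$. The result is
\[
-a_1(2\xi+a_1)\xi''+2a_1\xi'^2+a_3=\text{const}\cdot(\xi+a_1).
\]
Hence $z\coloneqq\xi+a_1/2$ satisfies $zz''-z'^2+c_1z+c_0=0$ for constants $c_0,c_1$. Differentiating gives $zz'''=z'(z''-c_1)$. So $(z''-c_1)/z$ is locally constant where $z\ne0$.

Start from an interval on which $z\ne0$, and extend it to a maximal interval $I$ on which $z''=c_1+c_2z$ with the same $c_2$. We claim that $I=\R$. A finite endpoint $t_0$ would be a zero of $z$. Its order is at most two, since otherwise $c_1=0$ and $z\equiv0$ on $I$. Just beyond $t_0$ we therefore have $z\neq0$ and $z''=c_1+c_2'z$ for some $c_2'$. The smooth function $z''-c_1-c_2z$ vanishes on $I$, hence to infinite order at $t_0$, and it equals $(c_2'-c_2)z$ beyond $t_0$. So $c_2'=c_2$, which contradicts maximality.

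Being even and nonconstant, $\xi$ is thus a constant plus a nonzero multiple of $t^2$, of a hyperbolic cosine, or of a cosine. In the first two cases positivity of $\xi$ makes $M=\int1/\xi$ bounded. Therefore $\xi(t)=b_0+b_1\cos(2\pi t/\varpi)$ with $b_1\ne0$ and $\varpi>0$. By Eq.~\eqref{eq:first}, there are $\ell,\tilde\ell>0$ with
\[
M(t+\varpi)=M(t)+\ell,\qquad \tilde M(t+\varpi)=\tilde M(t)+\tilde\ell .
\]

{\it Step 4: a lattice of identical sections.} Let $t=q(\theta)$ and $\tilde t=t+a(\theta)=\tilde M^{-1}(\tilde\theta(\theta))$. The map $t\mapsto\tilde t$ is a homeomorphism of $\R$ that fixes zero. Differentiating Eq.~\eqref{eq:star} twice in $y$ at $y=0$ gives
\[
\tilde M''(\tilde t)\,\xi(t)+\tilde M'(\tilde t)\,\xi'(t)=0 .
\]
By Eq.~\eqref{eq:first}, $\xi'(\tilde t)=0$ if and only if $\xi'(t)=0$. So the homeomorphism maps $(\varpi/2)\mathbb Z$ onto itself, and it sends $j\varpi$ to $\pm j\varpi$ for each integer $j$. Consequently, at $\theta=j\ell$ we have $\tilde\theta=\pm j\tilde\ell$, and the map from $E_2=y$ to $\tilde E_2$ is
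\[
T(y)\coloneqq\tilde M(q(y)),
\]
whatever $j$ is. Note that $T(y+\ell)=T(y)+\tilde\ell$. Differentiating Eq.~\eqref{eq:star} in $\theta$ at $j\ell$ gives $\tilde M'(t)(\xi(t)+a'(j\ell))=\tilde\theta'(j\ell)$ for all $t$. As $\xi$ is nonconstant, comparison with Eq.~\eqref{eq:first} yields $\tilde\theta'(j\ell)=k_1$.

{\it Step 5: contradiction.} Apply the change-of-variables formula to the map $(E_1,E_2)\mapsto(\tilde E_1,\tilde E_2)$ at the point $(j\ell/\rho,\,y+i\ell)$. For all integers $i,j$ and all $y$,
\[
\omega\Big(\frac{j^2\ell^2}{\rho^2}+(y+i\ell)^2\Big)=\frac{\rho k_1}{\tilde\rho}\,T'(y)\;\tilde\omega\Big(\frac{j^2\tilde\ell^2}{\tilde\rho^2}+(T(y)+i\tilde\ell)^2\Big).
\]
Let $i\ne0$ and $y=-(2j+1)\ell/(4i\rho^2)$. Then the left side takes the same value at the index pairs $(j+1,i)$ and $(j,-i)$. Since $\tilde\omega$ is strictly decreasing, its two arguments agree as well, that is,
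\[
T(y)=-\frac{(2j+1)\tilde\ell}{4i\tilde\rho^2}=\frac{\tilde\ell\rho^2}{\ell\tilde\rho^2}\,y .
\]
These values of $y$ are dense, so $T$ is linear. But $T'(y)=k_1\xi(t)/(\xi(t)+a_1)$ with $t=q(y)$ and $a_1\ne0$. Hence $\xi$ is constant, a contradiction. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{prop:param}.}
By Eq.~\eqref{eq:shear}, $A-\tilde A=cQ'f$. This is nowhere zero, so $C\ne\tilde C$. Take two such pairs, indexed by 1 and 2. They share the copula $C$, so $K_2(T(u),s)=K_1(u,s)$ for an increasing diffeomorphism $T$. Thus $f_1=T'(u)f_2$. Now $c_1Q_1'f_1=c_2Q_2'f_2$ gives $c_1Q_1'(s)T'(u)=c_2Q_2'(s)$ for all $u$ and $s$. Hence $T$ is affine and $Q_2'$ is proportional to $Q_1'$. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{prop:cons}.}
($i$) Write $p_n=r_n/f_n$, where $f_n$ is the kernel density estimator of the $X_{i,n}$ and $r_n$ is the same sum weighted by $Y_i$. We first show that, with norms taken over $\cR$,
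\begin{equation}\label{eq:rate}
\varepsilon_n\coloneqq\|f_n-f_X\|_{C^1}+\|r_n-pf_X\|_{C^1}+\|G_n-G\|_\infty=O_p(n^{-5/18}\log n).
\end{equation}
Suppose first that the true $X_i$ are used. The bias of $f_n$, $r_n$ and their first derivatives is $O(h_n^5)$. Bernstein's inequality on a grid of polynomial size bounds the stochastic part by $O_p(\sqrt{\log n/(nh_n^4)})$, and $nh_n^4=n^{5/9}$. It also shows that, for fixed $C$, the fraction of the $X_i$ within distance $Ch_n$ of $x$ is $O_p(h_n^2)$ uniformly in $x\in\cR$.

Next, $\delta_n$ is asymptotically linear with influence function $\psi_\delta$, and $\max_i|Z_i|=O_p(\log n)$. Hence
\[
d_n\coloneqq\max_i|X_{i,n}-X_i|=O_p(n^{-1/2}\log n)=o_p(h_n).
\]
By the mean value theorem, replacing $X_i$ by $X_{i,n}$ changes $f_n$ and $r_n$ in $C^1$ by $O_p(d_nh_n^{-4}h_n^2)=O_p(n^{-5/18}\log n)$. Finally, $G_n(v)$ lies between the values of the empirical cdf of the $V_i$ at $v\pm d_n$. This proves Eq.~\eqref{eq:rate}.

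It follows that $\|p_n-p\|_{C^1}\le C\varepsilon_n$ with probability tending to one. On that event,
\[
|N_n(\chi)-\langle\chi,N\rangle|+|B_n(\chi)-\langle\chi,B\rangle|\le C\|\chi\|\varepsilon_n
\]
with $C$ free of $\chi$. Since $\langle\chi_j,N\rangle=\beta\langle\chi_j,B\rangle$ and $\sum_j\|\chi_j\|^2<\infty$, consistency follows.

($ii$) Choose a countable $L^2$-dense subset of the admissible functions, and rescale its members so that $\sum_j\|\chi_j\|^2<\infty$. If $\Delta=0$, then $\langle\chi,B\rangle=0$ for every admissible $\chi$. This has the following consequences on $\Omega$.
\begin{itemize}
\item For $\cA_G$, the ratio $B/(\phi(\Phi^{-1}(\tau))\eta'(s))$ is constant, because a linear functional that vanishes on the kernel of another is a multiple of it.
\item For $\cA_N$, the ratio $B/\eta'$ is free of $s$. To see this, use products $\chi^{(1)}(\tau)\chi^{(2)}(s)$ with $\int\chi^{(2)}\eta'=0$.
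\item For $\cA_S$, $B(\tau,s)=B(1-\tau,1-s)$.
\end{itemize}
Outside the exceptional case, $B\notin\cA$ by the proof of Theorem \ref{thm:class}. So the relevant identity fails on some window, and then on all larger ones. If $K$ and $Q$ are analytic, so is $B$, and the identity fails on every open set. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:normal}.}
We show that, for fixed $b$,
\begin{equation}\label{eq:exp}
N_n(\chi_j)-bB_n(\chi_j)-\langle\chi_j,N-bB\rangle=\frac1n\sum_{i=1}^n\psi_i(\chi_j,b)+R_{n,j},
\end{equation}
where $\sum_jR_{n,j}^2=o_p(n^{-1})$. Drop the index $j$ and put $e\coloneqq p_n-p$. Constants below do not depend on $\chi$. Note that $\varepsilon_n^2$ and $h_n^5$ are $o_p(n^{-1/2})$.

Expand the integrand $\chi(p,G)p_w(p_v-bp_w)$ in its arguments $(p,G,p_w,p_v)$. Up to $C\|\chi\|\varepsilon_n^2$, the left side of Eq.~\eqref{eq:exp} equals
\[
\iint\Big\{\chi_\tau\,p_w(p_v-bp_w)\,e+\chi\,\big[(p_v-2bp_w)e_w+p_we_v\big]\Big\}+\int\nu\,(G_n-G).
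\]
The support of $\chi(p,G)$ lies in the interior of $\cR$, so we may integrate by parts without boundary terms. The coefficient of $e$ becomes
\[
-\chi_\tau\,p_w(p_v-bp_w)-\chi_s\,g\,p_w-2\chi\,(p_{wv}-bp_{ww})=\kappa .
\]
Now $e=(r_n-pf_n)/f_X+O(\varepsilon_n^2)$, and the $C^5$ norms of $\lambda$ and $\lambda p$ are at most $C\|\chi\|$. The kernel has order five, so convolving these two functions with it changes them by at most $C\|\chi\|h_n^5$. Thus, up to $C\|\chi\|(\varepsilon_n^2+h_n^5)$,
\[
\iint\kappa e=\frac1n\sum_{i=1}^n\lambda(X_{i,n})\big(Y_i-p(X_{i,n})\big).
\]
Moreover, exactly,
\[
\int\nu\,(G_n-G)=\frac1n\sum_{i=1}^n\Gamma(V_{i,n})-\Ex[\Gamma(V)].
\]
Expand both sums about $X_i$, using $X_{i,n}-X_i=(Z_i^\Tr(\gamma_n-\gamma),-Z_i^\Tr(\delta_n-\delta))$. The second-order terms are at most $\|\chi\|$ times a common $O_p(n^{-1})$ factor. The coefficients of $\gamma_n-\gamma$ and $\delta_n-\delta$ are sample means with variances at most $C\|\chi\|^2/n$. Since $\Ex[Y\mid Z,V]=p(X)$, their expectations are the coefficients of $\psi_\gamma$ and $\psi_\delta$ in Eq.~\eqref{eq:infl}. Inserting the linear representations of $\gamma_n$ and $\delta_n$, and summing the squared bounds over $j$, proves Eq.~\eqref{eq:exp}.

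At $b=\beta$ we have $\langle\chi_j,N-\beta B\rangle=0$, and $\sum_j\var[\psi(\chi_j,\beta)]\le C\sum_j\|\chi_j\|^2$. So the sequence $(N_n(\chi_j)-\beta B_n(\chi_j))_j$ is $O_p(n^{-1/2})$ in $\ell^2$. Also, $(B_n(\chi_j))_j$ converges to $(\langle\chi_j,B\rangle)_j$ in $\ell^2$ in probability. Now
\[
\beta_n-\beta=\frac{\sum_jB_n(\chi_j)\big(N_n(\chi_j)-\beta B_n(\chi_j)\big)}{\sum_jB_n(\chi_j)^2},
\]
and $\psi$ is linear in $\chi$. This gives the stated representation, and the central limit theorem applies.

Finally, the term $\lambda(X)(Y-p(X))$ is uncorrelated with all functions of $(Z,V)$. By Assumption \ref{ass:est}($iii$), it is also uncorrelated with $\psi_\gamma$. Hence, for a generic constant $c>0$,
\begin{equation}\label{eq:var}
\var[\psi(\chi,\beta)]\ge\Ex[\lambda^2p(1-p)]\ge c\iint\kappa^2\ge c\iint\big(\chi(p,G)p_w^2\big)^2\ge c\,\langle\chi,\chi\rangle .
\end{equation}
The third inequality is Poincar\'e's inequality for a compactly supported function along lines with direction $(-\beta,1)$. As $\langle\chi_*,B\rangle=\Delta>0$, we have $\chi_*\ne0$ and so $\sigma^2>0$. \hfill$\square$

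\medskip
\noindent{\bf Proof of Proposition \ref{prop:inf}.}
Eqs.~\eqref{eq:exp} and \eqref{eq:var} do not use $\Delta>0$. At $b=\beta$, the $L$ group vectors, multiplied by $\sqrt{n/L}$, therefore converge to independent centred normal vectors with a common covariance matrix. This matrix is nonsingular by Eq.~\eqref{eq:var} and the linear independence of the $\chi_j$. By the continuous mapping theorem, the statistic converges to Hotelling's $F_{J,L-J}$ law. If $\Delta>0$ and $b\ne\beta$, then $\bar T(b)$ has a nonzero limit while $\Sigma_n(b)\to_p0$, so the statistic diverges.

For uniformity, take any sequence of structures in the family. The constants in the proofs of Eqs.~\eqref{eq:rate}, \eqref{eq:exp} and \eqref{eq:var} depend only on the listed bounds. So the remainders are $o_p(n^{-1/2})$ along the sequence, the influence functions have bounded third moments, and their covariance matrices are bounded and bounded away from singularity. Along any subsequence on which these matrices converge, Lyapunov's theorem gives the same $F$ limit. \hfill$\square$

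\medskip
\noindent{\bf Proof of Proposition \ref{prop:np}.}
A smooth function $\tilde\mu$ is observationally equivalent to $\mu$ if and only if the copula of $(U+h(S),D)$ is in the class, where $h\coloneqq(\mu-\tilde\mu)\circ Q$. If $h$ is nonconstant, Eq.~\eqref{eq:shear} and Lemma \ref{lem:rigid} show that $U$ has the exceptional form. If $U$ has the exceptional form, the converse part of the lemma applies with $h=\eta$. \hfill$\square$

\section*{References}
\small

Anderson, T. W. and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics} 20.

Becker, J.-M., D. Proksch and C. M. Ringle (2022). Revisiting Gaussian copulas to handle endogenous regressors. \emph{Journal of the Academy of Marketing Science} 50.

Breitung, J., A. Mayer and D. Wied (2024). Asymptotic properties of endogeneity corrections using nonlinear transformations. \emph{Econometrics Journal} 27.

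Chen, S. and Y. Zhou (2010). Semiparametric and nonparametric estimation of sample selection models under symmetry. \emph{Journal of Econometrics} 157.

Chernozhukov, V., I. Fern\'andez-Val, S. Han and K. W\"uthrich (2024). Estimating causal effects of discrete and continuous treatments with binary instruments. arXiv preprint.

Chesher, A. (2003). Identification in nonseparable models. \emph{Econometrica} 71.

Dong, Y. (2010). Endogenous regressor binary choice models without instruments, with an application to migration. \emph{Economics Letters} 107.

Eckert, C. and J. Hohberger (2023). Addressing endogeneity without instrumental variables: An evaluation of the Gaussian copula approach for management research. \emph{Journal of Management} 49.

Escanciano, J. C., D. Jacho-Ch\'avez and A. Lewbel (2016). Identification and estimation of semiparametric two-step models. \emph{Quantitative Economics} 7.

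Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. \emph{Econometrica} 64.

Hu, X., Y. Qian and H. Xie (2025). Correcting endogeneity via nonparametric copula control functions. NBER Working Paper 33607.

Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business \& Economic Statistics} 28.

Lewbel, A. (1997). Constructing instruments for regressions with measurement error when no additional data are available, with an application to patents and R\&D. \emph{Econometrica} 65.

Lewbel, A., S. M. Schennach and L. Zhang (2024). Identification of a triangular two equation system without instruments. \emph{Journal of Business \& Economic Statistics} 42.

Mayer, A. and D. Wied (2024). Endogeneity corrections in binary outcome models with nonlinear transformations: Identification and inference. arXiv preprint.

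Newey, W. K. (1994). Kernel estimation of partial means and a general variance estimator. \emph{Econometric Theory} 10.

Park, S. and S. Gupta (2012). Handling endogenous regressors by joint estimation using copulas. \emph{Marketing Science} 31.

Qian, Y., A. Koschmann and H. Xie (2024). A practical guide to endogeneity correction using copulas. NBER Working Paper 32231.

Sherman, R. P. (1993). The limiting distribution of the maximum rank correlation estimator. \emph{Econometrica} 61.

Tian, X. and N. Zhi (2026). Identification via distributional shifts without exclusion restrictions. arXiv:2609.13026.

Tran, K. C. and M. G. Tsionas (2022). Efficient semiparametric copula estimation of regression models with endogeneity. \emph{Econometric Reviews} 41.

Xi, J., H. Dance, P. Orbanz and B. Bloem-Reddy (2025). Distinguishing cause from effect with causal velocity models. \emph{International Conference on Machine Learning}; arXiv:2502.05122.

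Yang, F., Y. Qian and H. Xie (2022). Addressing endogeneity using a two-stage copula generated regressor approach. NBER Working Paper 29708.

Zhang, K. and A. Hyv\"arinen (2009). On the identifiability of the post-nonlinear causal model. \emph{Conference on Uncertainty in Artificial Intelligence}.

\end{document}
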